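\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bL{\mathbb{L}}
\newcommand\bD{\mathbb{D}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\rF{\mathscr{F}}
\newcommand\rP{\mathscr{P}}
\newcommand\sF{\mathsf{F}}
\newcommand\sG{\mathsf{G}}
\newcommand\eps{\varepsilon}

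\begin{document}

\title[A sharp $L_p$-theory for additive processes]{A sharp $L_p$-theory for diffusion equations related to additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an additive process in $\bR^d$ with generators $\cA(t)$, and let $\phi$ be the characteristic exponent of an arbitrary L\'evy process. We show that the solution of
$$
u_t=\cA(t)u+f,\qquad u(0,\cdot)=0,\qquad (t,x)\in(0,T)\times\bR^d,
$$
satisfies $\|\phi(D)u\|_{L_p}\le C\|f\|_{L_p}$, $1<p<\infty$, if and only if
$$
\kappa:=\sup_{0\le s<t<T,\ \xi\in\bR^d}\ \frac{(t-s)|\phi(\xi)|}{1-\log|\bE e^{i\xi\cdot(X_t-X_s)}|}<\infty .
$$
The best constant $C$ lies between $\kappa/(4e)$ and $N\max\{p,\frac p{p-1}\}\kappa$, where $N$ is an absolute constant. No smoothness, scaling, symmetry or upper bound is required of the symbols. The order in $p$ is optimal, and the weak type $(1,1)$ estimate is false in general. The same condition characterizes the estimate in $L_q(L_p)$ with Muckenhoupt weights in time.
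\end{abstract}

\maketitle

\section{Introduction}

A particle that moves by independent, possibly non-stationary, increments is modelled by an additive process $X$. Its mean behaviour is governed by the equation
\begin{equation}\label{main eqn}
u_t(t,x)=\cA(t)u(t,x)+f(t,x),\qquad u(0,\cdot)=0,\qquad (t,x)\in(0,T)\times\bR^d,
\end{equation}
where $\cA(t)=-\psi(t,D)$ is the generator of $X$. This operator is non-local when $X$ jumps, and in general it is only measurable in $t$. The basic regularity question is to find the symbols $\phi$ for which
\begin{equation}\label{max reg}
\|\phi(D)u\|_{L_p((0,T)\times\bR^d)}\le C\|f\|_{L_p((0,T)\times\bR^d)} .
\end{equation}
For $p=2$, Plancherel's theorem shows that $\Re\psi(t,\xi)\ge\delta|\phi(\xi)|$ is enough. For $p\ne2$ the known results ask for much more.

Operators comparable with stable generators were treated by Dong and Kim \cite{DK} and by Zhang \cite{Zh}, and scalable operators by Mikulevi\v{c}ius and Phonsom \cite{MP}. Our starting point is the work of I.~Kim, K.-H.~Kim and P.~Kim \cite[Theorem 2.13]{KKK}. They proved \eqref{max reg} with $\phi(\xi)=\phi_0(|\xi|^2)$ when $X$ has an independent jump component whose symbol $\psi_1$ satisfies
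\begin{equation}\label{KKK cond}
\Re\psi_1(t,\xi)\ge\delta\phi_0(|\xi|^2),\qquad
|D^\beta_\xi\psi_1(t,\xi)|\le K\phi_0(|\xi|^2)|\xi|^{-|\beta|},\quad |\beta|\le\lfloor d/2\rfloor+1 .
\end{equation}
There $\phi_0$ obeys similar derivative bounds and a two-sided weak scaling condition. Later papers deal with anisotropic operators \cite{CKP} and with weighted mixed norms \cite{DL,DR2,CKP2}, again under scaling conditions. Choi and Kim \cite{CK} reach logarithmic symbols for the initial value problem with $f=0$. The closest recent result is due to Dong and Ryu \cite{DR}. They prove \eqref{max reg} with $\phi=|\xi|^\alpha$ for possibly very singular L\'evy measures $\nu_t$ such that
\begin{equation}\label{DR cond}
\nu_t(\{|y|\ge r\})\le Kr^{-\alpha},\qquad \int_{|\xi\cdot y|\le1}|\xi\cdot y|^2\,\nu_t(dy)\ge\delta|\xi|^\alpha ,
\end{equation}
with a cancellation condition when $\alpha=1$. Their constant depends on $d$, $\alpha$ and $K$.

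Two other lines of work need no scaling. Lamberton's theorem \cite{La} gives \eqref{max reg} when $\psi=\phi$ is symmetric and independent of $t$; see \cite{EGH} for quantitative bounds in the autonomous setting. Ba\~nuelos and Bogdan \cite{BB} (see also \cite{BBB}) proved that a quotient of two symmetric L\'evy exponents is an $L_p$-multiplier of norm at most $\max\{p,\frac p{p-1}\}-1$, provided that one L\'evy \emph{measure} is dominated by the other. Ba\~nuelos, Hormozi and Volberg \cite{BHV} recently showed that these multipliers are of weak type $(1,1)$.

In this article we show that only the \emph{size} of the symbols matters. For every additive process $X$ and every L\'evy exponent $\phi$, the best constant $C_p$ in \eqref{max reg} satisfies
\begin{equation}\label{intro est}
\frac{\kappa}{4e}\le C_p\le N\max\Big\{p,\frac p{p-1}\Big\}\,\kappa ,
\end{equation}
where $\kappa$ is the quantity in the abstract and $N$ is an absolute constant. In particular, $C_p\le N\max\{p,\frac p{p-1}\}C_2$ with no hypothesis at all. The condition $\kappa<\infty$ is implied by $\Re\psi\ge\delta|\phi|$, and hence by \eqref{KKK cond} and by \eqref{DR cond}. It is strictly weaker, because it involves only time averages of $\psi$. For instance, it holds for kinetic equations, and for some equations whose generator is a bounded operator at almost every time. We also prove an exponential estimate for bounded $f$ and an estimate in weighted mixed norms. The growth in $p$ in \eqref{intro est} cannot be improved and, in contrast with \cite{BHV}, there is no weak type $(1,1)$ bound.

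We now comment on the proofs. Since the weak type bound fails, Calder\'on--Zygmund theory is not available. We work instead with the bilinear form, in the spirit of the bilinear embeddings of \cite{DV}. If $|F|\le1$ and $G>0$, then $(\phi(D)F,G)$ is controlled by quadratic forms of $F\sqrt G$ and $\sqrt G$. Passing to square roots goes back to Stroock and Varopoulos (see \cite{Va}). For us its point is that quadratic forms, unlike $L_p$-norms, are monotone in the symbol, so $\phi$ can be exchanged for the symbol of $X$. What remains is an entropy dissipation, which telescopes, and a Carleson embedding on the real line along each path of $X$. For mixed norms we use a different argument. It combines translation along the paths of $X$, as in \cite{Zh,KP,KKK}, with Stein's interpolation between imaginary powers and an $L_2$-estimate. An earlier use of the latter device to compare two generators can be found in \cite{CD}.

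Section \ref{sec main} contains the setting, examples and the main result, Theorem \ref{main thm}. The exponential estimate, which is the core of the paper, is proved in Section \ref{sec exp}. Section \ref{sec Lp} derives the $L_p$ and mixed-norm bounds for bounded $\phi$, and Section \ref{sec proof} completes the proofs. The two optimality statements are proved in the Appendix.

Our notation is as follows. We write $L_p=L_p(\bR^d)$, $(v,v')=\int v\overline{v'}\,dx$ and $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)dx$. The Fourier multiplier with symbol $m$ is $m(D)$, and $W^2_p$ is the usual Sobolev space. The symbol $\|\cdot\|_p$ stands for the $L_p$-norm in all variables of the function concerned, and $|E|$ for Lebesgue measure. We put $p^*:=\max\{p,p/(p-1)\}$. A weight $w$ on $\bR$ is in $A_q$ if
$$
[w]_{A_q}:=\sup_J\Big(\frac1{|J|}\int_Jw\Big)\Big(\frac1{|J|}\int_Jw^{-1/(q-1)}\Big)^{q-1}<\infty,
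$$
where $J$ runs over bounded intervals. We set $\bL_p:=L_p((0,T)\times\bR^d)$ and $\bL_{q,p}(w):=L_q((0,T),w\,dt;L_p)$. The letter $N$ denotes an \emph{absolute} constant that may vary between occurrences, while $N(a,b,\dots)$ depends only on $a,b,\dots$.

\section{Equations with generators of additive processes}\label{sec main}

\subsection{Assumptions}
Let $0<T\le\infty$. A \emph{L\'evy exponent} is a function
\begin{equation}\label{LK}
\phi(\xi)=-ib\cdot\xi+\tfrac12\,\xi\cdot a\xi+\int_{\bR^d}\big(1-e^{i\xi\cdot y}+i\xi\cdot y1_{|y|<1}\big)\nu(dy),
\end{equation}
where $b\in\bR^d$, $a$ is a nonnegative symmetric matrix and $\nu$ is a L\'evy measure. Equivalently, $\bE e^{i\xi\cdot Z_t}=e^{-t\phi(\xi)}$ for a L\'evy process $Z$. We have $\Re\phi\ge0$. By subordination \cite[Theorem 30.1]{Sa}, the principal root $\sqrt\phi$ is also a L\'evy exponent, and
\begin{equation}\label{root}
\Re\sqrt\phi\ge\sqrt{|\phi|/2}.
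\end{equation}

Throughout, $\phi$ is a L\'evy exponent and $X=(X_t)_{t\ge0}$ is an additive process. That is, $X_0=0$ and $X$ is stochastically continuous, with independent increments and c\`adl\`ag paths. The increments are infinitely divisible \cite[Theorem 9.1]{Sa}, so
$$
\bE e^{i\xi\cdot(X_t-X_s)}=e^{-\Lambda_{s,t}(\xi)},\qquad s\le t,
$$
with L\'evy exponents satisfying $\Lambda_{s,t}=\Lambda_{s,r}+\Lambda_{r,t}$ for $s\le r\le t$. Define
$$
P_{s,t}v(x):=\bE v(x+X_t-X_s),\qquad \cG f(t):=\int_0^tP_{s,t}f(s)\,ds .
$$
The symbol of $P_{s,t}$ is $e^{-\Lambda_{s,t}}$, and its adjoint is $P^*_{s,t}v(x)=\bE v(x-X_t+X_s)$.

\begin{assumption}\label{as kappa}
The following quantity is finite:
$$
\kappa:=\sup\Big\{\frac{(t-s)|\phi(\xi)|}{1+\Re\Lambda_{s,t}(\xi)}:\ 0\le s<t<T,\ \xi\in\bR^d\Big\}.
$$
\end{assumption}

The next assumption serves only to give a meaning to \eqref{main eqn}. It is not used in the estimates for $\cG f$.

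\begin{assumption}\label{as ac}
We have $\Lambda_{s,t}=\int_s^t\psi(r,\cdot)\,dr$, where $\psi(r,\cdot)$ is a L\'evy exponent whose triplet $(b_r,a_r,\nu_r)$ is measurable in $r$. Moreover,
$$
\gamma(r):=|b_r|+|a_r|+\int(1\wedge|y|^2)\nu_r(dy)
$$
is locally integrable on $[0,T)$. We then put $\cA(t):=-\psi(t,D)$.
\end{assumption}

Every such family $\psi$ comes from an additive process \cite[Theorems 9.8 and 11.5]{Sa}.

\begin{remark}\label{rem pointwise}
If $|\phi(\xi)|\le K\Re\psi(t,\xi)$ for almost all $t$ and all $\xi$, then $\kappa\le K$. Adding an independent additive process to $X$ does not increase $\kappa$.
\end{remark}

\subsection{Examples}

\begin{example}[Earlier settings]
In the setting of \cite{KKK}, fix $t_0$ and take $\phi=\Re\psi_1(t_0,\cdot)$. By \eqref{KKK cond}, $\kappa\le K/\delta$. The derivative bounds assumed there make $\phi_0(|\xi|^2)/\phi(\xi)$ a Mikhlin multiplier, and the solution constructed there is $\cG f$. Thus Theorem \ref{main thm} contains the estimates of \cite[Theorem 2.13]{KKK}. Likewise, the second inequality in \eqref{DR cond} alone gives $\Re\psi\ge\delta|\xi|^\alpha/3$, and so $\kappa\le3/\delta$ for $\phi=|\xi|^\alpha$.
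\end{example}

\begin{example}[Moving axes, no scaling]
Let $\phi_0$ be any Bernstein function with $\phi_0(0+)=0$, for instance $\phi_0(\lambda)=\log(1+\lambda)$. Let $e_1(t),\dots,e_d(t)$ be a measurable orthonormal frame, let $a_j(t)\ge\delta>0$ be locally integrable, and put
$$
\psi(t,\xi)=\sum_{j=1}^da_j(t)\phi_0\big(|e_j(t)\cdot\xi|^2\big),\qquad\phi(\xi)=\phi_0(|\xi|^2).
$$
Since $\phi_0$ is subadditive, $\kappa\le1/\delta$. For $d\ge2$ the L\'evy measures at different times may be mutually singular.
\end{example}

\begin{example}[Generators of order zero]
Let $d=1$, $T<\infty$ and $0<\alpha<2$. Put $c_k(t)=2^k$ if the fractional part of $2^{\alpha k}t$ is less than $2^{-k}$, and $c_k(t)=0$ otherwise. Let
$$
\psi(t,\xi)=\sum_{k\ge1}2^{\alpha k}c_k(t)\big(1-\cos(2^{-k}\xi)\big).
$$
The integral $\int_s^t2^{\alpha k}c_k$ differs from $2^{\alpha k}(t-s)$ by at most $1$, so Assumption \ref{as ac} holds. If $2^k\le|\xi|<2^{k+1}$ with $k\ge1$, the $k$-th term alone gives $(t-s)|\xi|^\alpha\le10\Re\Lambda_{s,t}(\xi)+4$. Hence $\kappa\le\max\{10,4T\}$ for $\phi=|\xi|^\alpha$, and solutions gain $\alpha$ derivatives. Yet, by the Borel--Cantelli lemma, the sum is finite for almost every $t$, and then $\cA(t)$ is bounded on $L_p$.
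\end{example}

\begin{example}[Kinetic equations]
Let $\psi_0$ be as in Assumption \ref{as ac}, with $\Re\psi_0(t,\eta)\ge|\eta|^\alpha$ for some $\alpha\in(0,2]$. Consider
$$
U_t+y\cdot\nabla_xU=-\psi_0(t,D_y)U+f,\qquad U(0,\cdot)=0,\qquad (x,y)\in\bR^{2d}.
$$
The function $u(t,x,y)=U(t,x+ty,y)$ solves an equation \eqref{main eqn} with symbol $\psi_0(t,\eta-t\xi)$. For $\phi(\xi,\eta)=|\xi|^{\alpha/(1+\alpha)}$ we have
$$
\Re\Lambda_{s,t}\ge\int_s^t|\eta-r\xi|^\alpha dr\ge\frac{(t-s)^{1+\alpha}|\xi|^\alpha}{2^\alpha(1+\alpha)}\ge\frac{((t-s)\phi)^{1+\alpha}}{12},
$$
so $\kappa\le12$. The change of variables preserves $L_p$-norms and commutes with $\phi(D)$. Theorem \ref{main thm} therefore gives
$$
\|(-\Delta_x)^{\alpha/(2+2\alpha)}U\|_p\le Np^*\|f\|_p .
$$
For particular operators $\psi_0$ this gain of regularity is known; see Bouchut \cite{Bo} and Chen and Zhang \cite{CZ}.
\end{example}

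\subsection{$L_p$-theory in $\phi$-potential spaces}

\begin{defn}
Let $1<p<\infty$ and let $Z$ be a L\'evy process with exponent $\phi$. The generator in $L_p$ of the semigroup $Q_tv=\bE v(\cdot+Z_t)$ is denoted by $-\phi(D)$. Its domain, with the graph norm, is $H^\phi_p$.
\end{defn}

By \eqref{LK}, $W^2_p$ embeds in $H^\phi_p$. Being dense in $L_p$ and invariant under $Q_t$, it is a core, and hence so is $C_c^\infty(\bR^d)$. Thus $H^\phi_p$ is the potential space of \cite{FJS,KKK}.

\begin{defn}
Under Assumption \ref{as ac}, a function $u\in C([0,T);L_p)$ is a \emph{solution} of \eqref{main eqn} if, for all $\zeta\in C_c^\infty(\bR^d)$ and $t<T$,
$$
(u(t),\zeta)=\int_0^t\big[(u(s),\cA^*(s)\zeta)+(f(s),\zeta)\big]ds .
$$
\end{defn}

We can now state the main theorem.

\begin{thm}\label{main thm}
Let $X$ be an additive process, $\phi$ a L\'evy exponent, $0<T\le\infty$, $p,q\in(1,\infty)$ and $w\in A_q$. Write $u=\cG f$. If Assumption \ref{as kappa} holds, then:
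\begin{enumerate}
\item[(i)] For $f\in\bL_p$ we have $u(t)\in H^\phi_p$ for almost every $t$, and
\begin{equation}\label{est p}
\|\phi(D)u\|_{\bL_p}\le Np^*\kappa\,\|f\|_{\bL_p}.
\end{equation}
\item[(ii)] For $f\in\bL_2$ with $|f|\le1$ and for $\lambda\ge1$,
\begin{equation}\label{est exp}
\big|\{(t,x):|\phi(D)u(t,x)|>N\kappa\lambda\}\big|\le e^{-\lambda}\|f\|^2_{\bL_2}.
\end{equation}
\item[(iii)] For $f\in\bL_{q,p}(w)$ we have $u(t)\in H^\phi_p$ for almost every $t$, and
\begin{equation}\label{est mixed}
\|\phi(D)u\|_{\bL_{q,p}(w)}\le C\|f\|_{\bL_{q,p}(w)}
\end{equation}
with $C=N(p,q,[w]_{A_q})\,\kappa$.
\end{enumerate}
Conversely:
\begin{enumerate}
\item[(iv)] If \eqref{est mixed} holds for all $f$, for one choice of $p,q,w$ and some $C<\infty$, then $\kappa\le4e[w]_{A_q}^{1/q}C$.
\end{enumerate}
\end{thm}

None of the constants depends on $d$ or $T$. The first corollary shows that $H^\phi_p$ is determined by the size of $|\phi|$.

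\begin{corollary}\label{cor comp}
Let $\phi_1,\phi_2$ be L\'evy exponents with $|\phi_1|\le|\phi_2|$, and let $1<p<\infty$. Then $H^{\phi_2}_p\subset H^{\phi_1}_p$ and
$$
\|\phi_1(D)v\|_p\le N(p^*)^2\|\phi_2(D)v\|_p,\qquad v\in H^{\phi_2}_p.
$$
If $|\phi_1|\le\Re\phi_2$, then $(p^*)^2$ can be replaced by $p^*$.
\end{corollary}

\begin{corollary}\label{cor pde}
Suppose that Assumptions \ref{as kappa} and \ref{as ac} hold, and let $p,q\in(1,\infty)$, $w\in A_q$ and $f\in\bL_{q,p}(w)$. Then \eqref{main eqn} has a unique solution, namely $u=\cG f$, and it satisfies \eqref{est mixed}. If $T<\infty$, then $u\in L_q((0,T),w\,dt;H^\phi_p)$. If $|\psi(t,\xi)|\le K|\phi(\xi)|$ for almost all $t$ and all $\xi$, then \eqref{main eqn} holds in $L_p$ for almost every $t$, and
$$
\|u_t\|_{\bL_{q,p}(w)}+\|\cA(\cdot)u\|_{\bL_{q,p}(w)}\le N(p,q,[w]_{A_q})(1+K\kappa)\|f\|_{\bL_{q,p}(w)} .
$$
\end{corollary}

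\begin{prop}\label{prop sharp}
{\rm(i)} Let $\psi=\phi=|\xi|^\alpha$ with $0<\alpha\le2$, so that $\kappa=1$. Then the best constant in \eqref{max reg} is at least $c\,p^*$, where $c=c(d,\alpha)>0$.

{\rm(ii)} Let $d=1$, $T=\infty$ and $\phi(\xi)=\xi^2/(1+\xi^2)$. There is a symmetric L\'evy process with exponent $\psi\ge\phi/20$ for which $f\mapsto\phi(D)\cG f$ is not of weak type $(1,1)$.
\end{prop}

\begin{remark}
Muckenhoupt weights in $x$ cannot be allowed at this level of generality, since an example in \cite[Section 2]{DR} shows that Corollary \ref{cor comp} fails for them. We do not determine the numerical value of $N$ in \eqref{est p}. Nor do we claim that the factor $(p^*)^2$ in Corollary \ref{cor comp} is optimal.
\end{remark}

The theorem and its corollaries are proved in Section \ref{sec proof}.

\section{An exponential estimate}\label{sec exp}

In this section and the next we work on the whole time axis and with a bounded exponent.

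\begin{assumption}\label{as red}
The additive process $X=(X_t)_{t\in\bR}$ is two-sided. For some $M>0$ and some probability measure $\rho\ne\delta_0$,
$$
Av(x):=\phi(D)v(x)=M\int\big(v(x)-v(x+y)\big)\rho(dy).
$$
In particular $|\phi|\le2M$. Moreover,
\begin{equation}\label{red}
(t-s)|\phi(\xi)|\le1+\Re\Lambda_{s,t}(\xi)\qquad\text{for all } s<t \text{ and all }\xi .
\end{equation}
\end{assumption}

For bounded Borel functions $f$ with bounded support in $\bR^{1+d}$, put
$$
\cT f(t):=\int_{-\infty}^tAP_{s,t}f(s)\,ds .
$$

\begin{thm}\label{thm exp}
Suppose that Assumption \ref{as red} holds, and let $f$ have bounded support and satisfy $|f|\le1$. Then
$$
|\{|\cT f|>N\lambda\}|\le e^{-\lambda}\|f\|_2^2,\qquad\lambda\ge1 .
$$
\end{thm}

Until the end of the section we fix a real such $f$, a bounded Borel set $E\subset\bR^{1+d}$ and $\eps\in(0,1]$. We write $g=1_E$. Our aim is the inequality
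\begin{equation}\label{goal}
\Big|\int_E\cT f\,dxdt\Big|\le N_0\Big(\eps\|f\|_2^2+|E|\log\frac e\eps\Big),
\end{equation}
with an absolute constant $N_0$.

For a bounded function $m\ge0$ and a scalar or vector-valued $W\in L_2$, let
$$
\cE_m(W):=(2\pi)^{-d}\int m(\xi)|\widehat W(\xi)|^2d\xi .
$$
For $|y|\le1$ and $z\ge\eps$, let $\Theta(y,z):=(y\sqrt z,\ \sqrt z-\sqrt\eps)\in\bR^2$. From the identity $y\sqrt z-y'\sqrt{z'}=(y-y')\sqrt z+y'(\sqrt z-\sqrt{z'})$ we get
\begin{equation}\label{Theta}
|\Theta(y,z)-\Theta(y',z')|^2\le2(y-y')^2z+3(\sqrt z-\sqrt{z'})^2 .
\end{equation}

\begin{lemma}\label{lem quad}
Let $F$ and $G-\eps$ be real functions in $L_1\cap L_\infty$ with $|F|\le1$ and $G\ge\eps$. Then
$$
|(AF,G)|\le3\,\cE_{|\phi|}\big(\Theta(F,G)\big).
$$
\end{lemma}

\begin{proof}
Write $\Theta(F,G)=(U,V)$. Both components are in $L_2$. Since $A^*$ annihilates constants, expanding the square gives
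$$
A^*G=2\sqrt G\,A^*V-\Gamma,\qquad\Gamma(x):=M\int\big(V(x-y)-V(x)\big)^2\rho(dy)\ge0 .
$$
Hence $(AF,G)=2(U,A^*V)-(F,\Gamma)$. By Plancherel's theorem,
$$
2|(U,A^*V)|\le\cE_{|\phi|}(U)+\cE_{|\phi|}(V),\qquad
|(F,\Gamma)|\le\int\Gamma\,dx=2(AV,V)\le2\cE_{|\phi|}(V).
$$
Adding these two bounds finishes the proof.
\end{proof}

Next we decompose the region $s<t$. For $b\in\bR$ and $h>0$, let
$$
J_n:=(b-nh,\ b-nh+h),\qquad n=0,1,2,\dots
$$
The set of $b$ for which $s\in J_2$ and $t\in J_0$ has length $(h-|t-s-2h|)_+$. Integrating in $h$, we find
\begin{equation}\label{whitney}
\int_0^\infty\!\!\int_\bR1_{J_2}(s)1_{J_0}(t)\,\frac{db\,dh}{h^2}=c_0\,1_{s<t},\qquad c_0:=\log\frac{27}{16}.
\end{equation}
Suppressing the dependence on $(b,h)$, define
$$
F_r:=\frac1h\int_{J_2}P_{s,r}f(s)\,ds\quad(r\ge b-h),\qquad
G_r:=\eps+\frac1h\int_{J_0}P^*_{r,t}g(t)\,dt\quad(r\le b).
$$
All the operators commute and $\int AF_r\,dx=0$. So for every $r\in[b-h,b]$,
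$$
\beta(b,h):=\frac1h\int_{J_2}\int_{J_0}(AP_{s,t}f(s),g(t))\,dtds=h\,(AF_r,G_r).
$$
Since $A$ is bounded, Fubini's theorem and \eqref{whitney} give
\begin{equation}\label{repr}
\int_E\cT f\,dxdt=\frac1{c_0}\int_0^\infty\!\!\int_\bR\beta(b,h)\,\frac{db\,dh}h .
\end{equation}

We shall bound $\beta$ by two kinds of terms. The first is an entropy. Let
$$
\eta(z):=z\log\frac z\eps-z+\eps\quad(z\ge\eps),\qquad\cH(r)=\cH(r;b,h):=\int\eta(G_r)\,dx .
$$
The function $\eta$ is convex and nonnegative. From $\log\sqrt{z'/z}\le\sqrt{z'/z}-1$ we obtain
\begin{equation}\label{bregman}
\eta(z)-\eta(z')-\eta'(z')(z-z')=z\log\frac z{z'}-z+z'\ge(\sqrt z-\sqrt{z'})^2 .
\end{equation}

The second is defined along paths. On $\bR^d\times\Omega$ consider the measure $\mu:=dx\otimes\bP$ and the process $Y_t(x,\omega):=x-X_t(\omega)$. Put
$$
f_n:=\frac1h\int_{J_n}f(s,Y_s)\,ds,\qquad\bar g:=\eps+\frac1h\int_{J_0}g(t,Y_t)\,dt,
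$$
$$
D_n=D_n(b,h):=\int(f_n-f_0)^2\,\bar g\,d\mu .
$$
Let $\rP_r:=\sigma(Y_s:s\le r)$ and $\rF_r:=\sigma(Y_t:t\ge r)$. The measure $\mu$ is $\sigma$-finite on these $\sigma$-fields, so conditional expectations are defined. For each $r$, the map $(x,\omega)\mapsto(Y_r,\omega)$ preserves $\mu$. Together with the independence of the increments, this gives for $s\le t$
\begin{equation}\label{markov}
\bE_\mu[v(Y_s)\,|\,\rF_t]=P_{s,t}v(Y_t),\qquad\bE_\mu[v(Y_t)\,|\,\rP_s]=P^*_{s,t}v(Y_s).
\end{equation}
Consequently,
\begin{equation}\label{FG}
\sF_r:=F_r(Y_r)=\bE_\mu[f_2\,|\,\rF_r],\qquad\sG_r:=G_r(Y_r)=\bE_\mu[\bar g\,|\,\rP_r].
\end{equation}
Take $z=\sG_r$ and $z'=\sG_s$ in \eqref{bregman} and integrate. The linear term has integral zero, so
\begin{equation}\label{hellinger}
\int\big(\sqrt{\sG_r}-\sqrt{\sG_s}\big)^2d\mu\le\cH(r)-\cH(s),\qquad s\le r\le b .
\end{equation}
In particular, $\cH$ is nondecreasing.

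\begin{lemma}\label{lem local}
Let $\bD:=\{1,2,4,8,\dots\}$. For all $b$ and $h$,
$$
|\beta(b,h)|\le N\sum_{n\in\bD}\frac1n\big(D_{n+1}+\cH(b)-\cH(b-nh)\big).
$$
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge2hM$, so that $h|\phi|\le\ell$.

\smallskip\noindent
\textbf{Step 1 (comparison of symbols).} We claim that
\begin{equation}\label{symbol}
h|\phi|\le2\ell\big(1-e^{-2\Re\Lambda_{b-h,b}/\ell}\big)+16\sum_{n\in\bD,\ n\ge2}\frac1n\big(1-e^{-2\Re\Lambda_{b-nh,b-h}}\big).
\end{equation}
If $h|\phi(\xi)|\ge2$, then \eqref{red} gives $2\Re\Lambda_{b-h,b}(\xi)\ge h|\phi(\xi)|$. The first term then suffices, because $1-e^{-x}\ge x/2$ on $[0,1]$. If $0<h|\phi(\xi)|<2$, choose $n\in\bD$ with $4\le nh|\phi(\xi)|<8$. Then $n\ge4$, and \eqref{red} gives $\Re\Lambda_{b-nh,b-h}(\xi)\ge1$. The $n$-th term is therefore at least $8/n>h|\phi(\xi)|$.

This is the only place in the proof where \eqref{red} is used. Both \eqref{symbol} and the assertion of the lemma depend only on the law of $(X_t-X_b)_{t\notin J_1}$. So we may replace the increments of $X$ in $[b-h,b]$ by those of an independent L\'evy process with exponent $\Lambda_{b-h,b}/h$. With $r_k:=b-h+kh/\ell$, we then have $\Lambda_{r_{k-1},r_k}=\Lambda_{b-h,b}/\ell$ for $k=1,\dots,\ell$.

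Put $W_r:=\Theta(F_r,G_r)$ and
$$
\cV_{s,t}(W):=\cE_{1-\exp(-2\Re\Lambda_{s,t})}(W)=\|W\|_2^2-\|P^*_{s,t}W\|_2^2 .
$$
This form increases with the interval $(s,t)$. Apply Lemma \ref{lem quad} at each $r=r_k$, use \eqref{symbol}, and average over $k$. We get
\begin{equation}\label{beta}
|\beta(b,h)|\le6\sum_{k=1}^\ell\cV_{r_{k-1},r_k}(W_{r_k})+48\sum_{n\in\bD,\ n\ge2}\frac1n\max_{1\le k\le\ell}\cV_{b-nh,r_k}(W_{r_k}).
\end{equation}

\smallskip\noindent
\textbf{Step 2 (a bound for $\cV$).} Let $\|\cdot\|_{\bar g}$ be the norm of $L_2(\bar g\,d\mu)$. Let $r\in[b-h,b]$ and $s<r$, and let $Z\in L_2(\mu)$ be real and $\rP_s$-measurable with $|Z|\le1$. We claim that
\begin{equation}\label{V}
\cV_{s,r}(W_r)\le2\|\sF_r-Z\|_{\bar g}^2+3\big(\cH(r)-\cH(s)\big).
\end{equation}
By \eqref{markov}, $\cV_{s,r}(W_r)$ is the squared distance in $L_2(\mu)$ from $W_r(Y_r)=\Theta(\sF_r,\sG_r)$ to the $\rP_s$-measurable functions. One such function is $\Theta(Z,\sG_s)$. So \eqref{Theta} and \eqref{hellinger} give
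$$
\cV_{s,r}(W_r)\le2\int(\sF_r-Z)^2\,\sG_r\,d\mu+3\big(\cH(r)-\cH(s)\big).
$$
The function $(\sF_r-Z)^2$ is $\rP_r$-measurable. By \eqref{FG} we may replace $\sG_r$ by $\bar g$ in the last integral, which proves \eqref{V}.

\smallskip\noindent
\textbf{Step 3 (orthogonality).} The weight $\bar g$ is $\rF_b$-measurable and takes values in $[\eps,1+\eps]$. Hence the operators $\bE_\mu[\,\cdot\,|\rF_r]$, $r\le b$, form a decreasing family of orthogonal projections in $L_2(\bar g\,d\mu)$ as well. They fix $f_0$, so by \eqref{FG} they map $f_2-f_0$ to $\sF_r-f_0$ when $b-h\le r\le b$. It follows that
$$
\sum_{k=1}^\ell\|\sF_{r_k}-\sF_{r_{k-1}}\|^2_{\bar g}\le D_2,\qquad\|\sF_{r_k}-f_0\|_{\bar g}^2\le D_2 .
$$
Using \eqref{V} with $r=r_k$, $s=r_{k-1}$ and $Z=\sF_{r_{k-1}}$, we obtain
$$
\sum_{k=1}^\ell\cV_{r_{k-1},r_k}(W_{r_k})\le2D_2+3\big(\cH(b)-\cH(b-h)\big).
$$
The interval $J_{n+1}$ ends at $b-nh$, so for $n\ge2$ we may also use \eqref{V} with $s=b-nh$ and $Z=f_{n+1}$. This gives
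$$
\cV_{b-nh,r_k}(W_{r_k})\le4D_2+4D_{n+1}+3\big(\cH(b)-\cH(b-nh)\big).
$$
Inserting the last two bounds into \eqref{beta} completes the proof.
\end{proof}

\begin{lemma}\label{lem entropy}
For every integer $n\ge1$,
$$
\int_0^\infty\!\!\int_\bR\big(\cH(b)-\cH(b-nh)\big)\frac{db\,dh}h\le4\log(2n)\,|E|\log\frac e\eps .
$$
\end{lemma}

\begin{proof}
Put $e_i(h):=\int_\bR\cH(b-ih;b,h)\,db$ for $i=0,1,\dots$. This is nonincreasing in $i$. By Jensen's inequality,
$$
0\le e_0(h)\le\int\eta(\eps+g)\,dxdt=|E|\,\eta(1+\eps)\le2|E|\log\frac e\eps .
$$
The function $G_b$ associated with the pair $(b,2nh)$ is the mean of the functions $G_b$ associated with the pairs $(b+ih,h)$, $0\le i<2n$. By convexity and a translation in $b$,
$$
e_0(2nh)\le\frac1{2n}\sum_{i=0}^{2n-1}e_i(h)\le\frac{e_0(h)+e_n(h)}2 .
$$
Thus $0\le e_0(h)-e_n(h)\le2(e_0(h)-e_0(2nh))$. Finally, for $0<\delta<R$,
$$
\int_\delta^R\big(e_0(h)-e_0(2nh)\big)\frac{dh}h=\int_\delta^{2n\delta}e_0\,\frac{dh}h-\int_R^{2nR}e_0\,\frac{dh}h\le\log(2n)\sup e_0 .
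$$
Let $\delta\to0$ and $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem carleson}
For every integer $n\ge2$,
$$
\int_0^\infty\!\!\int_\bR D_n\,\frac{db\,dh}h\le32(1+\log n)\Big(\eps\|f\|_2^2+|E|\log\frac1\eps\Big).
$$
\end{lemma}

\begin{proof}
Fix $(x,\omega)$, and put $v(t):=f(t,Y_t)$ and $S:=\{t:(t,Y_t)\in E\}$. On $\bR\times(0,\infty)$ consider the measure
$$
d\sigma:=(f_n-f_0)^2\,\frac{db\,dh}h .
$$
As a function of $b$, the difference $f_n-f_0$ is obtained from $v$ by a Fourier multiplier of modulus at most $\min\{nh|\tau|,\,2,\,4/(h|\tau|)\}$. Since
$$
\int_0^\infty\min\{nr,2,4/r\}^2\,\frac{dr}r=4(1+\log n),
$$
Plancherel's theorem gives
\begin{equation}\label{total}
\sigma(\bR\times(0,\infty))\le4(1+\log n)\|v\|_2^2 .
\end{equation}

Let $I$ be a bounded interval, and consider the pairs $(b,h)$ with $J_0\subset I$. Those with $h>|I|/n$ have $\sigma$-measure at most $4|I|\log n$, because $|v|\le1$. For the others, $J_n$ lies in the concentric interval $3I$, and we apply \eqref{total} to $v1_{3I}$. Altogether,
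\begin{equation}\label{box}
\sigma\{(b,h):J_0\subset I\}\le16(1+\log n)|I| .
\end{equation}
For $\lambda\in(0,1)$, the union of all open intervals $J$ with $|S\cap J|>\lambda|J|$ has measure at most $2|S|/\lambda$, by the weak type maximal inequality on the line. Applying \eqref{box} to the components of this union, we get
$$
\sigma\{(b,h):|S\cap J_0|>\lambda h\}\le32(1+\log n)|S|/\lambda .
$$
Now $\bar g=\eps+|S\cap J_0|/h\le2\eps+\int_\eps^11_{|S\cap J_0|>\lambda h}\,d\lambda$. Therefore
$$
\int\bar g\,d\sigma\le(1+\log n)\Big(8\eps\|v\|_2^2+32|S|\log\frac1\eps\Big).
$$
It remains to integrate with respect to $\mu$, using $\int\|v\|_2^2\,d\mu=\|f\|_2^2$ and $\int|S|\,d\mu=|E|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exp}]
Since $\sum_{n\in\bD}n^{-1}\log(2n)<\infty$, inequality \eqref{goal} follows from \eqref{repr} and Lemmas \ref{lem local}--\ref{lem carleson}. Let $E$ be a bounded Borel set on which $\cT f>2N_0\log(e/\eps)$, or one on which $\cT f<-2N_0\log(e/\eps)$. Then \eqref{goal} gives $|E|\le\eps\|f\|_2^2$. Taking $\eps=e^{-\lambda}/2$, we obtain the assertion for real $f$ with $N=6N_0$. A complex $f$ is split into its real and imaginary parts.
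\end{proof}

\section{Estimates in $L_p$ and in weighted mixed norms}\label{sec Lp}

Assumption \ref{as red} remains in force, and $f$ is bounded with bounded support. By \eqref{red},
\begin{equation}\label{decay}
|e^{-\Lambda_{s,t}}|\le\min\{1,e^{1-(t-s)|\phi|}\}.
\end{equation}
Plancherel's theorem in $x$ and Young's inequality in $t$ therefore give
\begin{equation}\label{L2}
\|\cT f\|_2\le2\|f\|_2 .
\end{equation}

\begin{thm}\label{thm Lp}
For $1<p<\infty$ we have $\|\cT f\|_p\le Np^*\|f\|_p$.
\end{thm}

\begin{proof}
Theorem \ref{thm exp} and \eqref{L2} give an absolute constant $N_1$ such that
\begin{equation}\label{moment}
\|\cT f\|_r\le N_1r\|f\|_2^{2/r}\qquad\text{if }|f|\le1,\ r\ge2 .
\end{equation}
We run Marcinkiewicz's argument, keeping track of the constants.

Let $p\ge3$ and $E_k:=\{2^{k-1}<|f|\le2^k\}$. For an integer $j$, write $f=f'+f''$ with $f':=f1_{|f|\le2^j}$. Apply \eqref{moment} with $r=2p$ to each $2^{-k}f1_{E_k}$, and write $2^k=2^j2^{(k-j)/4}2^{3(k-j)/4}$. For an absolute constant $N_2\ge1$ we get
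$$
\|\cT f'\|_{2p}\le2N_1p\sum_{k\le j}2^k|E_k|^{\frac1{2p}}\le N_2p\,2^j\Big(\sum_{k\le j}2^{3p(k-j)/2}|E_k|\Big)^{\frac1{2p}}.
$$
Use Chebyshev's inequality, with this bound for $f'$ and with \eqref{L2} for $f''$. The result is
$$
|\{|\cT f|>2N_2p\,2^j\}|\le\sum_{k\le j}2^{3p(k-j)/2}|E_k|+\sum_{k>j}4^{k-j}|E_k| .
$$
Multiplying by $(4N_2p\,2^j)^p$ and summing over $j$, we obtain
\begin{align*}
\|\cT f\|_p^p&\le(4N_2p)^p\sum_k2^{kp}|E_k|\Big(\sum_{i\ge0}2^{-ip/2}+\sum_{i\ge1}2^{-i(p-2)}\Big)\\
&\le3(8N_2p)^p\|f\|_p^p .
\end{align*}
The range $2\le p\le3$ follows from the Riesz--Thorin theorem.

For $p<2$ we use duality. After the substitution $t\mapsto-t$, the adjoint of $\cT$ is the operator of the same form built from $\bar\phi$ and a c\`adl\`ag version of $(X_{-t})_{t\in\bR}$. This pair again satisfies Assumption \ref{as red}.
\end{proof}

For mixed norms we need two lemmas. The first is the translation argument of \cite{KP} and \cite[Section 5]{KKK}. In the rest of this section, $\bL_{q,p}(w)$ is taken over $t\in\bR$.

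\begin{lemma}\label{lem shear}
For $k\in L_1(0,\infty)$, let
$$
\cK f(t):=\int_0^\infty k(r)f(t-r)\,dr,\qquad\cK_Xf(t):=\int_0^\infty k(r)P_{t-r,t}f(t-r)\,dr .
$$
Then the norm of $\cK_X$ on $\bL_{q,p}(w)$ is at most that of $\cK$. This holds for every two-sided additive process.
\end{lemma}

\begin{proof}
For each $\omega$, the map $S_\omega f(t,x):=f(t,x+X_t(\omega))$ is an isometry of $\bL_{q,p}(w)$. Since $\cK_Xf=\bE[S_\omega\cK S_\omega^{-1}f]$, the claim follows from Minkowski's inequality.
\end{proof}

The zero set of $\phi$ is a proper closed subgroup of $\bR^d$, hence a null set. So the principal power $\phi^z$ is defined almost everywhere. The next lemma is a standard consequence of the transference principle of Coifman and Weiss \cite{CW}; we include the short proof.

\begin{lemma}\label{lem bip}
For $1<p<\infty$ and $\tau\in\bR$,
$$
\|\phi^{i\tau}(D)\|_{L_p\to L_p}\le N(p)(1+|\tau|)e^{\pi|\tau|/2}.
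$$
\end{lemma}

\begin{proof}
For $\delta>0$ and $\Re z>0$, the function $k(r)=r^{z-1}e^{-\delta r}/\Gamma(z)$ on $(0,\infty)$ has Fourier transform $(\delta+i\sigma)^{-z}$. By Mikhlin's theorem on the line and Fubini's theorem, the norm of $\cK$ on $L_p(\bR^{1+d})$ is at most
$$
B:=N(p)(1+|z|)\delta^{-\Re z}e^{\pi|\Im z|/2}.
$$
Apply Lemma \ref{lem shear} to a L\'evy process $Z$ with exponent $\phi$ and to $f=1_{(0,L)}(t)v(x)$. For $0<t<L$ we have $\cK_Zf(t)=\int_0^tk(r)Q_rv\,dr$, and this integral tends to $(\delta+\phi)^{-z}(D)v$ in $L_p$ as $t\to\infty$. Letting $L\to\infty$, we see that $(\delta+\phi)^{-z}(D)$ has norm at most $B$. Now let $z\to-i\tau$ and then $\delta\to0$. In both limits the symbols converge boundedly almost everywhere, so the bound persists.
\end{proof}

\begin{thm}\label{thm mixed}
For $p,q\in(1,\infty)$ and $w\in A_q$,
$$
\|\cT f\|_{\bL_{q,p}(w)}\le N(p,q,[w]_{A_q})\|f\|_{\bL_{q,p}(w)}.
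$$
\end{thm}

\begin{proof}
For $R>1$ put $\theta=1/R$, and define $p_0$, $q_0$, $w_0$ by
$$
\frac1p=\frac{1-\theta}{p_0}+\frac\theta2,\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta2,\qquad w^{1/q}=w_0^{(1-\theta)/q_0}.
$$
The weights $w$ and $w^{-1/(q-1)}$ satisfy reverse H\"older inequalities \cite[Chapter 7]{Gr}. We can therefore fix $R=R(p,q,[w]_{A_q})$ so large that $p_0,q_0\in(1,\infty)$ and $[w_0]_{A_{q_0}}\le N(p,q,[w]_{A_q})$.

Take $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, $|r\chi'(r)|\le1$ and $\int|\chi'|\le2$. For $0\le\Re z\le R$, define
$$
\cT_zf(t):=ze^{(z-1)^2}\int_0^\infty\chi(r)r^{z-1}\phi^z(D)P_{t-r,t}f(t-r)\,dr .
$$
Since $|\phi^z|\le|\phi|^{\Re z}e^{\pi|\Im z|/2}$ and $\phi$ is bounded, this family is uniformly bounded on $L_2(\bR^{1+d})$. It is weakly continuous on the strip and analytic inside.

On the line $\Re z=R$ we use \eqref{decay} and the identity
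$$
\int_0^\infty r^{R-1}|\phi|^Re^{1-r|\phi|}dr=e\,\Gamma(R).
$$
As in \eqref{L2}, they give $\|\cT_zf\|_2\le N(R)\|f\|_2$.

For $z=i\tau$, the kernel $k(r)=i\tau\chi(r)r^{i\tau-1}$ satisfies
$$
r|k(r)|+r^2|k'(r)|\le N(1+|\tau|)^2,\qquad\Big|\int_a^{a'}k(r)\,dr\Big|\le4\quad(0<a<a').
$$
So convolution with $k$ is a Calder\'on--Zygmund operator on $\bR$, with constants at most $N(1+|\tau|)^2$. It is bounded on $L_{p_0}(w')$ for every $w'\in A_{p_0}$. By Fubini's theorem and Rubio de Francia's extrapolation theorem \cite[Chapter 7]{Gr}, its norm on $\bL_{q_0,p_0}(w_0)$ is at most $N(p,q,[w]_{A_q})(1+|\tau|)^2$. Lemmas \ref{lem shear} and \ref{lem bip}, together with $|e^{(i\tau-1)^2}|=e^{1-\tau^2}$, now show that $\cT_{i\tau}$ is bounded on $\bL_{q_0,p_0}(w_0)$ by $N(p,q,[w]_{A_q})$.

We apply Stein's interpolation theorem with change of weights \cite{St}, whose proof applies to mixed norms as in \cite{BP}. At the point $z=\theta R=1$ it shows that $\cT_1$ is bounded on $\bL_{q,p}(w)$ by $N(p,q,[w]_{A_q})$. This bound does not depend on $\chi$. As $\chi\to1$ pointwise, $\cT_1f(t)\to\cT f(t)$ in $L_p$ for each $t$, and Fatou's lemma completes the proof.
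\end{proof}

\section{Proof of Theorem \ref{main thm} and its corollaries}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
\textbf{Step 1 (sufficiency).} If $\kappa=0$, then $\phi=0$ and there is nothing to prove. Otherwise we divide $\phi$ by $\kappa$ and assume $\kappa=1$. For $M>0$ let
$$
\phi_M:=M(1-e^{-\phi/M}),\qquad\text{so that}\quad\phi_M(D)=M(1-Q_{1/M}).
$$
This exponent has the form required in Assumption \ref{as red}, and $|\phi_M|\le\min\{|\phi|,2M\}$. By \eqref{root}, the real part of the L\'evy exponent $2\sqrt{M\phi_M}$ is at least $|\phi_M|$. We keep the increments of $X$ between $0$ and $T$. Outside this interval we use the increments of an independent L\'evy process with exponent $2\sqrt{M\phi_M}$. The resulting two-sided process satisfies \eqref{red} with $\phi_M$.

Let $f\in C_c^\infty((0,T)\times\bR^d)$. Then $\cT f=\phi_M(D)u$ on $(0,T)$, so Theorems \ref{thm Lp}, \ref{thm exp} and \ref{thm mixed} give \eqref{est p}--\eqref{est mixed} with $\phi_M$ in place of $\phi$, uniformly in $M$. Since $u(t)\in W^2_p\subset H^\phi_p$, we have $\phi_M(D)u(t)\to\phi(D)u(t)$ in $L_p$ for each $t$ as $M\to\infty$. Fatou's lemma gives the three estimates for $\phi$.

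For general $f\in\bL_{q,p}(w)$, take $f_j\in C_c^\infty((0,T)\times\bR^d)$ converging to $f$. Since $w^{-1/(q-1)}$ is locally integrable, $\cG f_j(t)\to\cG f(t)$ in $L_p$ for every $t$. Moreover, $\phi(D)\cG f_j$ is a Cauchy sequence in $\bL_{q,p}(w)$. As $\phi(D)$ is closed, (i) and (iii) follow. For (ii), choose $|f_j|\le1$ and pass to a subsequence along which $\phi(D)\cG f_j$ converges almost everywhere.

\smallskip\noindent
\textbf{Step 2 (necessity).} Fix $\xi$ and $0\le s<t<T$, and put $L:=\Re\Lambda_{s,t}(\xi)$. Divide $(s,t)$ into $\lfloor L\rfloor+1$ equal intervals. One of them, say $(a-h,a+h)$, satisfies
$$
\Re\Lambda_{a-h,a+h}(\xi)\le1,\qquad2h\ge\frac{t-s}{1+L}.
$$
Let $J_-=(a-h,a)$, $J_+=(a,a+h)$ and $v_R(x)=e^{i\xi\cdot x-|x/R|^2}$, and take
$$
f(r,x)=1_{J_-}(r)\,e^{i\Im\Lambda_{r,a}(\xi)}v_R(x).
$$
For $r'\in J_+$ we have $\phi(D)u(r')=m_{r'}(D)v_R$, where
$$
m_{r'}(\xi')=\phi(\xi')\int_{J_-}e^{i\Im\Lambda_{r,a}(\xi)-\Lambda_{r,r'}(\xi')}dr .
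$$
The symbol $m_{r'}$ is continuous and grows at most quadratically. At $\xi'=\xi$ the integrand has constant argument, so $|m_{r'}(\xi)|\ge h|\phi(\xi)|/e$. By Fourier inversion and dominated convergence,
$$
\big|\big(m_{r'}(D)v_R\big)(Ry)\big|\to|m_{r'}(\xi)|\,e^{-|y|^2}\qquad(R\to\infty).
$$
Hence \eqref{est mixed} and Fatou's lemma give
$$
e^{-1}h|\phi(\xi)|\Big(\int_{J_+}w\Big)^{1/q}\le C\Big(\int_{J_-}w\Big)^{1/q}.
$$
The $A_q$ condition and H\"older's inequality give $\int_{J_-}w\le2^q[w]_{A_q}\int_{J_+}w$. Therefore
$$
\frac{(t-s)|\phi(\xi)|}{1+L}\le2h|\phi(\xi)|\le4e[w]_{A_q}^{1/q}C,
$$
which is (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor comp}]
Suppose first that $|\phi_1|\le\Re\phi_2$. Let $X$ be a L\'evy process with exponent $\phi_2$, and take $\phi=\phi_1$ and $T=\infty$. Then $\kappa\le1$. For $v\in H^{\phi_2}_p$ and a nonzero $\zeta\in C_c^\infty(0,\infty)$, the function $\zeta(t/L)v$ equals $\cG f$ with
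$$
f=L^{-1}\zeta'(t/L)v+\zeta(t/L)\phi_2(D)v .
$$
Apply Theorem \ref{main thm}(i) and let $L\to\infty$. We find that $v\in H^{\phi_1}_p$ and $\|\phi_1(D)v\|_p\le Np^*\|\phi_2(D)v\|_p$.

If only $|\phi_1|\le|\phi_2|$, then $|\sqrt{\phi_1}|\le\sqrt2\,\Re\sqrt{\phi_2}$ by \eqref{root}. For $v\in C_c^\infty(\bR^d)$, both $\sqrt{\phi_1}(D)v$ and $\sqrt{\phi_2}(D)v$ lie in $W^2_p$. Two applications of the first case give
$$
\|\phi_1(D)v\|_p\le Np^*\big\|\sqrt{\phi_1}(D)\sqrt{\phi_2}(D)v\big\|_p\le N(p^*)^2\|\phi_2(D)v\|_p .
$$
This extends to $H_p^{\phi_2}$ because $C_c^\infty(\bR^d)$ is a core and $\phi_1(D)$ is closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor pde}]
Formula \eqref{LK} shows that $\cA(r)$ and $\cA^*(r)$ map $W^2_{p'}$ to $L_{p'}$ with norm at most $N(d)\gamma(r)$, where $p'=p/(p-1)$. The same holds with $p$ in place of $p'$. Taking Fourier transforms, we get for $\zeta\in C_c^\infty(\bR^d)$
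\begin{equation}\label{kolm}
P^*_{s,t}\zeta-\zeta=\int_s^tP^*_{s,r}\cA^*(r)\zeta\,dr=\int_s^t\cA^*(r)P^*_{r,t}\zeta\,dr .
\end{equation}
The function $\cG f$ is continuous in $L_p$ because $X$ is stochastically continuous. Pairing the first identity in \eqref{kolm} with $f(s)$ and integrating in $s$ shows that $\cG f$ is a solution.

Now let $u$ be a solution with $f=0$, and let $v$ be a mollification of $u$ in $x$. Then $v\in C([0,T);W^2_p)$ and $v(t)=\int_0^t\cA(s)v(s)\,ds$. By the second identity in \eqref{kolm}, the function $s\mapsto(v(s),P^*_{s,t}\zeta)$ is absolutely continuous with derivative zero. Hence $(v(t),\zeta)=0$ for all $\zeta$ and $t$, which proves uniqueness.

If $T<\infty$, then $\|u(t)\|_p$ is at most $T$ times the Hardy--Littlewood maximal function of $s\mapsto1_{(0,T)}(s)\|f(s)\|_p$. So $u\in\bL_{q,p}(w)$ by Muckenhoupt's theorem. Finally, if $|\psi(t,\cdot)|\le K|\phi|$, then Corollary \ref{cor comp} gives
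$$
\|\cA(t)u(t)\|_p\le N(p^*)^2K\|\phi(D)u(t)\|_p
$$
for almost every $t$. The definition of a solution then reads $u(t)=\int_0^t(\cA(s)u(s)+f(s))\,ds$, and the last estimate follows from \eqref{est mixed}.
\end{proof}

\section{Appendix: Proof of Proposition \ref{prop sharp}}

(i) By scaling, the best constant $C_p$ does not depend on $T$, so we take $T=\infty$. By duality and time reversal, $C_p=C_{p/(p-1)}$, so we take $1<p\le2$. Below, $c$ denotes positive constants depending only on $d$ and $\alpha$.

Let $k_t$ be the density of $X_t$, and put $f(t,x)=1_{(0,1)}(t)k_{t+1}(x)$. Then $\|f\|_p\le\|k_1\|_p\le1/c$, and $\cG f(t)=k_{t+1}$ for $t\ge1$. Pairing with a fixed test function shows that $\|\phi(D)k_1\|_p\ge c$. By scaling,
$$
\|\phi(D)\cG f\|_p^p\ge\|\phi(D)k_1\|_p^p\int_2^\infty t^{-p-d(p-1)/\alpha}\,dt\ge\frac c{p-1}.
$$
Hence $C_p\ge c(p-1)^{-1/p}\ge c\,p^*$.

\smallskip
(ii) Let $\sigma$ be the law of $\sum_{j\ge1}\pm3^{-j}$ with independent symmetric signs, so that $\hat\sigma(\xi)=\prod_{j\ge1}\cos(3^{-j}\xi)$. Let $X$ be the compound Poisson process with exponent $\psi=1-\hat\sigma$. If $|\xi|\le3$, then $\hat\sigma(\xi)\le\cos(\xi/3)$. If $|\xi|>3$, then $3^{-j}|\xi|\in(1/3,1]$ for some $j\ge1$, and so $|\hat\sigma(\xi)|\le\cos(1/3)$. Thus
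$$
\psi\ge\min\{\xi^2,1\}/20\ge\phi/20 .
$$

By the theorem of Jessen and Wintner \cite{JW}, a convergent infinite convolution of discrete laws is either absolutely continuous or singular with respect to Lebesgue measure. Since $\hat\sigma(2\pi3^j)=\hat\sigma(2\pi)\ne0$ for all $j\ge0$, every convolution power of $\sigma$ is singular. So the law $\pi_t$ of $X_t$ is singular for every $t$.

Let $\zeta_\delta=(2\delta)^{-1}1_{(-\delta,\delta)}$ and $f_\delta(t)=1_{(0,1)}(t)\,\zeta_\delta*\pi_t$, so that $\|f_\delta\|_1=1$. With $k(x)=e^{-|x|}/2$ we have, for $t\ge1$,
$$
\phi(D)\cG f_\delta(t)=\zeta_\delta*\pi_t-\zeta_\delta*k*\pi_t .
$$
As $\delta\to0$ this tends to $-k*\pi_t$ almost everywhere, because $\pi_t$ is singular. By Fatou's lemma, a weak type $(1,1)$ bound with constant $C$ would imply
\begin{equation}\label{weak}
|\{(t,x):t>1,\ k*\pi_t(x)>\lambda\}|\le C/\lambda,\qquad\lambda>0 .
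\end{equation}

The probability density $k*\pi_t$ is symmetric, is bounded by $1/2$, and has variance at most $2+t$. Put $R_t=2\sqrt{2+t}$. The set $\{|x|>R_t\}$ carries mass at most $1/4$, and so does the set $\{|x|\le R_t,\ k*\pi_t\le1/(8R_t)\}$. Hence $\{k*\pi_t>1/(8R_t)\}$ carries mass at least $1/2$, and its length is at least $1$. Taking $\lambda=1/(8R_S)$ in \eqref{weak}, we get $S-1\le16C\sqrt{2+S}$ for all $S>1$, which is impossible. \qed

\end{document}
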